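# Limit laws for sample-to-sample fluctuations of the spectral gap

Claude

*Autonomous unpublished manuscript*

## Abstract

Degree-preserving randomization of real networks often produces multimodal distributions of extreme Laplacian eigenvalues. This numerical observation has been attributed mainly to nodes of degree below three. Here we derive the limiting distributions for random simple connected networks with given degrees, allowing heavy tails and a diverging mean degree. We prove that: (i) the spectral gaps of the Laplacian and of the normalized Laplacian converge jointly to minima over an explicit random family of trees, which fixes the positions and weights of all peaks; (ii) when every degree present is shared by a diverging number of nodes, a gap fails to concentrate exactly when some tree with a finite positive expected number of copies has a lower eigenvalue than the infimum over the abundant trees. Nodes of degree below three are neither necessary nor sufficient for this failure. For power-law degrees with exponent $1<\gamma<2$ and cutoff $\sqrt N$, it occurs precisely at $\gamma=4/3,\,3/2,\,8/5,\dots$

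**An ensemble average describes an individual network only if different samples give nearly the same answer. For the spectral gap, which sets the slowest time scale of diffusion and consensus, they often do not. This article identifies the reason. A small tree of low-degree nodes can trap a slow mode. Trees that almost always appear impose a deterministic ceiling on the gap, while trees that appear in some samples and not in others create peaks below that ceiling. We show that, in the limit of large networks, nothing else contributes. The whole distribution can therefore be computed from the degree sequence.**

## I. Introduction

Carlson, Kim, and Motter [1] sampled the degree-preserving ensembles of twelve real networks and found that the distributions of extreme Laplacian eigenvalues often have several peaks. In most cases the peaks disappeared on passing to the 3-core. For a network of political blogs they persisted, and their positions were estimated by assuming that a single pair of adjacent low-degree nodes carries the eigenvector. That work suggested that small subgraphs might explain the other cases too. Which subgraphs matter, how high are the peaks, and do they survive as the network grows?

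Previous theory concerns cases in which the gap concentrates. Kim and Motter [2] found peaked distributions for scale-free networks of minimum degree $\delta\ge3$, and Samukhin, Dorogovtsev, and Mendes [3] located the lower spectral edge at $\delta-2\sqrt{\delta-1}$. For regular graphs, convergence of the gap to this edge is Friedman's theorem [4]. For irregular graphs of bounded degree, Dogon and Maor [5] recently described the edge of the limiting spectral density, noting that this does not establish convergence of the extreme eigenvalue. Closest to our mechanism is the work of Ducatez and Rivier [6]. They showed that embedded trees determine the gap of Erdős–Rényi graphs of logarithmic mean degree, obtaining a deterministic limit in each of a sequence of density ranges.

Here we obtain the full limit law, including the cases where it is not deterministic. We work in the ensemble of Ref. [1], with loops and multiple links forbidden and connectedness imposed.

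Section II introduces the ensemble and the relevant trees. Section III states the limit law and evaluates it in three settings. The proof occupies Sec. IV, on low-degree trees, and Sec. V, on the rest of the network. Section VI discusses the scope of the result.

## II. Eigenvalues and degree sequences

Consider a uniformly random simple connected network with degrees $1\le k_1\le\dots\le k_N$, assuming that one exists. Let $A$ be its adjacency matrix, $D$ its diagonal matrix of degrees, and $L=D-A$. We study the smallest nonzero eigenvalue $\lambda_2$ of $L$, and the smallest nonzero and largest eigenvalues $\mu_2,\mu_N$ of $D^{-1}L$.

Let $M=\sum_ik_i$ be the number of stubs (half-links), $n_k$ the number of nodes of degree $k$, and $p_k=kn_k/M$. Let $J$ be the sum of the $k_N$ largest degrees. As $N\to\infty$ we assume:

- **(H1)** $J=o(M)$.
- **(H2)** $n_1+n_2\le M^{1-\varepsilon_0}$ for a fixed $\varepsilon_0\in(0,1)$.

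Condition (H1), taken from Ref. [7], holds if $k_N=o(\sqrt M)$ and also for power laws of exponent above two with their natural cutoff. Condition (H2) holds if the minimum degree is at least three, or if the mean degree grows like a power of $N$.

A *pattern* is a finite tree $T$ whose nodes carry positive integer labels $k_v\ge\deg_Tv$, with at least one strict inequality. Node $v$ has $k_v-\deg_Tv$ *free stubs*. A *copy* of $T$ is a subtree of the network isomorphic to $T$ whose degrees in the network match the labels. With $D_T$ the diagonal matrix of labels, let $\lambda(T)$ and $\mu(T)$ be the smallest eigenvalues of $D_T-A_T$ and $D_T^{-1}(D_T-A_T)$. By the Perron–Frobenius theorem, both decrease strictly when the tree is enlarged, and neither increases when a label is lowered.

The number of copies is governed by

$$
w_N(T)=\frac{M^{1-|T|}}{|\mathrm{Aut}\,T|}\prod_{v\in T}\frac{n_{k_v}\,k_v!}{(k_v-\deg_Tv)!}=C_T\,M\prod_{v\in T}p_{k_v},\tag{1}
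$$

where automorphisms preserve labels and $C_T$ is a positive constant. Our last assumption is:

- **(H3)** The limits $q_k=\lim p_k$ and $w(T)=\lim w_N(T)\in[0,\infty]$ exist for all $k$ and $T$.

This always holds along a subsequence. We call $T$ *absent*, *critical*, or *abundant* according as $w(T)$ is zero, finite and positive, or infinite. The ceilings on the two gaps are

$$
\lambda_*=\inf_{T\text{ abundant}}\lambda(T),\qquad \mu_*=\inf_{T\text{ abundant}}\mu(T),
$$

with $\lambda_*=\infty$ and $\mu_*=1$ if no pattern is abundant.

A degree $k$ is *rare* if $q_k=0$. A *seed* is a critical pattern in which every node with $\deg_Tv\le1$ has a rare label. By Eq. (1), every critical pattern contains rare nodes, and the subtree that they span is a seed.

The *completion* $\widehat T$ of a seed is the following random tree. Independently, each free stub receives a new node of label $k$ with probability $q_k$, and stays free with probability $1-\sum_kq_k$. The latter case represents a link to a hub. The other stubs of each new node are treated in the same way. We define $\lambda(\widehat T)$ and $\mu(\widehat T)$ as infima over finite subtrees.

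## III. Limiting ensemble distributions

Form a random family $\{\widehat T_i\}$ as follows. For each seed $T$ with at least two nodes, take a Poisson number of copies with mean $w(T)$. For each one-node seed, take exactly $w(T)$ copies, this being an integer. Complete every copy, with all choices independent.

**Theorem 1.** *Under (H1)–(H3), $(\lambda_2,\mu_2,2-\mu_N)$ converges in distribution to $(X,Y,Y)$, where $X\in[0,\infty]$ and*

$$
X=\min\Big\{\lambda_*,\ \inf_i\lambda(\widehat T_i)\Big\},\qquad Y=\min\Big\{\mu_*,\ \inf_i\mu(\widehat T_i)\Big\}.
$$

In particular, (H1) and (H2) alone imply $\mu_2+\mu_N\to2$ in probability. This symmetry, noted in Refs. [1,2], thus holds sample by sample even when both eigenvalues fluctuate.

**Corollary 2.** *Suppose also that each $n_k$ tends to $0$ or to $\infty$. For $x<\lambda_*$,*

$$
\mathbb P(X>x)=e^{-\Phi(x)},\qquad \Phi(x)=\sum_{\text{seeds }T}w(T)\,\mathbb P\big(\lambda(\widehat T)\le x\big)<\infty.\tag{2}
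$$

*The limit $X$ is deterministic if and only if $\lambda(T)\ge\lambda_*$ for every critical pattern. The same statements hold for $Y$, with $\mu$ in place of $\lambda$.*

If every degree present has $q_k>0$, no pattern is critical and the gap concentrates, in agreement with Refs. [2,3]. The following three settings behave differently.

### A. Peaks from pairs of nodes

Let the minimum degree be $\delta$, assume (H1), and suppose that $n_k/\sqrt M\to c_k\in(0,\infty)$ for every $k\ge\delta$. Single nodes are abundant, pairs are critical, and larger patterns are absent. Thus $\lambda_*=\delta$ and $\mu_*=1$.

A pair with both labels above $\delta$ has $\lambda\ge\delta$. The atoms of $X$ below $\delta$ therefore come from the pairs $(\delta,k)$ with $k\ge\max(\delta,2)$. They lie at

$$
\ell_k=\frac{\delta+k}{2}-\sqrt{\frac{(k-\delta)^2}{4}+1},\qquad \mathbb P(X=\ell_k)=(1-e^{-w_k})\prod_{j<k}e^{-w_j},
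$$

where $w_k=\delta k\,c_\delta c_k$ for $k>\delta$, $w_\delta=\delta^2c_\delta^2/2$, and the product runs over the same range of labels. Likewise, the pair $(j,k)$ gives an atom of $Y$ at $1-(jk)^{-1/2}$.

The values $\ell_k$ are the leading-order estimates of Ref. [1]. The theorem shows that they are exact in this limit, supplies their probabilities, and excludes any other peak below $\delta$.

### B. Bounded degrees

Let all nodes have degree 7, except for $(c+o(1))\sqrt M$ nodes of degree 3, with $c>0$. The abundant patterns are those with at most one label 3. The seeds are the paths of $r\ge1$ links whose ends have label 3 and whose other nodes have label 7. They have $w=\frac92c^2\,6^{r-1}$.

On the completed path, put $f_i=y^i+y^{r-i}$ for $0\le i\le r$, and multiply by $y$ at each step away from the path. The eigenvalue equation holds at every node of degree 7 with eigenvalue $(1-y)(6-1/y)$. It holds at the two ends when

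$$
3y+4y^{r+1}=1 .
$$

The positive root $y_r$ is below $1/3$, so $f$ is positive and square summable, and hence is the ground state. For a single node of degree 3, the function $3^{-\text{distance}}$ similarly gives $\lambda_*=2$.

Consequently $X$ has an atom at each $x_r=(1-y_r)(6-1/y_r)$, where $3/2=x_1<x_2<\dots\to2$, and

$$
\mathbb P(X>x_r)=\exp\!\big[-\tfrac{9}{10}c^2(6^r-1)\big].
$$

Fluctuations of order one thus persist in sparse networks of minimum degree three.

### C. Power-law degrees

Let $n_k=CNk^{-\gamma}+O(1)$ for $\delta\le k\le\sqrt N$, where $1<\gamma<2$, $\delta\ge1$ is fixed, and $C$ normalizes the distribution. Then $M\asymp N^{2-\gamma/2}$ and $J\le N$, so (H1) and (H2) hold. All degrees are rare, and $w_N(T)$ is asymptotic to a positive constant times

$$
N^{\,1-(|T|-1)(1-\gamma/2)} .
$$

If $\gamma\ne2-2/s$ for all integers $s\ge3$, no pattern is critical and both gaps concentrate. This is so even when a positive fraction of the nodes have degree one.

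If $\gamma=2-2/s$, the patterns with at most $s$ nodes are abundant and those with $s+1$ nodes are seeds. By monotonicity, $\lambda_*$ is attained by a pattern with exactly $s$ nodes. Attach to it a node of label $k\ge\max(\delta,2)$. The resulting seed has an eigenvalue below $\lambda_*$ that tends to $\lambda_*$ as $k\to\infty$. By Eq. (2), $X$ is discrete and has infinitely many atoms, however large $\delta$ is. The same argument applies to $Y$.

## IV. Role of low-degree trees

We write "whp" for "with probability tending to one," and set

$$
\|f\|_k^2=\sum_vk_vf_v^2,\qquad \langle k,f\rangle=\sum_vk_vf_v,\qquad \theta_d=\frac{2\sqrt{d-1}}{d}.
$$

Put $s_0=\lfloor1/\varepsilon_0\rfloor$ and $B=2s_0$. Let $\Omega$ be the set of pairings of the stubs whose network is simple and has no tree component with at most $B$ nodes. We take a pairing $\omega$ uniformly from $\Omega$. Section IV B shows that its network is connected whp, so it suffices to prove the theorem in $\Omega$.

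### A. Counting patterns

The first lemma adapts the switching estimates of Gao and Ohapkin [7] to $\Omega$.

**Lemma 3.** *(a) There is $\Delta_N=o(M)$ such that, for every possible partial pairing $F$ and stubs $a,b$ outside it,*

$$
\mathbb P(ab\in\omega\mid F\subset\omega)\le(M-2|F|-\Delta_N)^{-1}
$$

*whenever the denominator is positive.*

*(b) If $F$ is a forest of bounded size on nodes of bounded degree, and each of its trees has a free stub, then $\mathbb P(F\subset\omega)=(1+o(1))M^{-|F|}$.*

*Proof.* (a) Given $\omega\supset F\cup\{ab\}$, choose a stub $c$ outside $F$, with partner $c'$. Replace $ab,cc'$ by $ac,bc'$. We exclude the choice if the node of $c$ or of $c'$ satisfies either condition below:

- It equals or is adjacent to the node of $a$ or of $b$.
- It is joined to the node of $a$, the node of $b$, or a node of degree at most two by a path of at most $B$ nodes, all of degree at most $B$.

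This excludes $O(J+n_1+n_2)=o(M)$ choices, and any other choice gives a simple network.

Suppose that the new network has a tree component with at most $B$ nodes. This component contains a new link, say $ac$. After the new links are deleted, the part containing $c$ avoids the nodes of $a$ and $b$, so its only possible free stubs are $c$ and $c'$. A subtree whose degrees are all at least three has at least three free stubs. This part must therefore contain a node of degree at most two, contrary to the choice of $c$.

The new pairing thus lies in $\Omega$. It determines $\omega$ and $c$, which proves (a).

(b) Write $F=F'\cup\{ab\}$, and let $x$ be a free stub of the tree containing $ab$. Given $F'\subset\omega$, reveal the partners $c,c',x'$ of $a,b,x$. Explore from them to depth $B$, without expanding nodes of degree above $B$. This takes boundedly many steps. By (a), whp no step reaches a node of $F$, a previously visited node, or a node of degree at most two.

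Also by (a), the nodes of $a$ and $b$ are whp not adjacent. The same holds for the nodes of $c$ and $c'$: reveal all links at the node of $c$ before revealing $c'$, and note that its neighbors carry at most $J$ stubs.

Replacing $ac,bc'$ by $ab,cc'$ then gives a simple network. The explorations show that both new links lie in components with more than $B$ nodes. Each resulting pairing arises in at most $M$ ways, so $\mathbb P(ab\in\omega\mid F'\subset\omega)\ge(1-o(1))/M$. Induction and (a) finish the proof. ∎

By (a), any fixed labeled graph $G$ with $V$ nodes and $E$ links satisfies

$$
\mathbb E[\text{number of copies of }G]=O\Big(M^{V-E}\prod_{v\in G}p_{k_v}\Big).\tag{3}
$$

The *$j$-neighborhood* of a copy is the subgraph induced by the copy and all nodes reached from it in at most $j$ steps through nodes of degree at most $j$.

**Lemma 4.** *(a) Whp, a given absent pattern has no copy and a given abundant pattern has an induced copy.*

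*(b) For finitely many seeds and fixed $j$, the copies and their $j$-neighborhoods converge jointly in distribution to the corresponding part of $\{\widehat T_i\}$, truncated in the same way.*

*Proof.* (a) The first claim follows from Eq. (3). For an abundant pattern, all relevant $n_k$ diverge, so the mean number of copies is $(1+o(1))w_N$. Disjoint pairs of copies contribute at most $(1+o(1))w_N^2$ to the second moment. By Eq. (3), overlapping pairs contribute $O(w_N)$, and the mean number of non-induced copies is $O(1)$. Chebyshev's inequality gives the claim.

(b) In a seed with at least two nodes, every label has $n_k\to\infty$. This follows from Eq. (1), because some other node of the seed is rare.

Suppose that two distinct seed copies overlap. Their union either contains a cycle or is a tree. In the latter case one copy has a rare node outside the other, since a seed is spanned by its rare nodes. In both cases Eq. (3) gives $o(1)$. Hence only tuples of disjoint copies contribute to the limits of the joint factorial moments, and Lemma 3(b) gives the probabilities of these tuples.

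Given such a tuple, reveal its neighborhoods one stub at a time. By Lemma 3(a), a step revisits a node with probability $o(1)$. It reaches degree $k\le j$ with probability at most $p_k+o(1)$, and degree above $j$ with probability at most $1-\sum_{k\le j}p_k+o(1)$. Since the probabilities sum to one, these bounds are asymptotic equalities.

The factorial moments of the counts, classified by seed and neighborhood, therefore converge to those of the stated family. These are moments of independent Poisson and multinomial variables, and they determine the law. ∎

### B. Localization

The following estimate is proved in Sec. V.

**Proposition 5.** *Fix $d\ge3$ and $\eta>0$, and suppose that the nodes of degree below $d$ carry $o(M)$ stubs. Whp, every $f$ vanishing on these nodes satisfies*

$$
-(\theta_d+\eta)\|f\|_k^2\le\langle f,Af\rangle\le(\theta_d+\eta)\|f\|_k^2+\langle k,f\rangle^2/M .
$$

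We also use the IMS localization identity [8]. For any angles $\varphi_v$, the functions $g_v=f_v\cos\varphi_v$ and $h_v=f_v\sin\varphi_v$ satisfy $g_v^2+h_v^2=f_v^2$ and

$$
\langle f,Af\rangle-\langle g,Ag\rangle-\langle h,Ah\rangle=\sum_{u,v}A_{uv}f_uf_v\,[1-\cos(\varphi_u-\varphi_v)].\tag{4}
$$

Links with $|\varphi_u-\varphi_v|\le\pi/(2R)$ contribute at most $2R^{-2}\|f\|_k^2$ in absolute value.

Let $\kappa$ be the least degree for which $Mp_\kappa^s\to\infty$ for every $s$, with $\kappa=\infty$ if there is none. By (H2), $\kappa\ge3$. If $\kappa$ is finite, every finite subtree of the $\kappa$-regular tree is abundant. That tree has spectral radius $2\sqrt{\kappa-1}$, so

$$
\mu_*\le1-\theta_\kappa,\qquad\lambda_*\le\kappa(1-\theta_\kappa).\tag{5}
$$

Take $d=\kappa$ if $\kappa$ is finite, and any fixed $d\ge3$ otherwise. Call the nodes of degree below $d$ *defects*. By (H2), and by (H3) applied to paths, there is an $s$ such that $M(\sum_{k<d}p_k)^{s+1}\to0$. Equation (3) then gives the following property.

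> **(S)** For any fixed bounds on size and degrees, whp no connected subgraph contains more than $s$ defects, more than $s_0$ nodes of degree at most two, or both a defect and a cycle.

Choose $R$ and $K\ge d$ with $2R^{-2}+2\sqrt{s/K}\le\eta$, and call nodes of degree above $K$ *hubs*. Let $\operatorname{dist}(v)$ be the length of a shortest hub-free path from $v$ to a defect, or $\infty$ if there is none. Set

$$
W=\{v:\operatorname{dist}(v)<R\},\qquad\varphi_v=\frac\pi2\min\{1,\operatorname{dist}(v)/R\}.
$$

Then $g$ is supported on $W$, and $h$ vanishes on the defects. The set $W$ carries $o(M)$ stubs.

*Components of $W$.* Each component contains a defect. If it contained more than $s$, then $s+1$ of them could be joined by a subtree of at most $2R(s+1)$ nodes, contradicting (S). Each component thus has at most $sK^R$ nodes and, by (S) again, is a tree with at most $s_0$ nodes of degree at most two.

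If such a tree had no free stub, it would be a component of the network with at most $2s_0=B$ nodes, which $\Omega$ excludes. Hence the components are copies of patterns from a fixed finite set. Let $\lambda_W$ and $\mu_W$ be their smallest eigenvalues, taken as $\infty$ if $W$ is empty.

*Links from $W$ to hubs.* Divide the stubs of each hub into groups of size between $K$ and $2K$. Lemma 3(a) concerns stubs, so (S) remains valid when groups are treated as nodes. If a group had $s+1$ links to $W$, following each to a defect would produce either $s+1$ defects or a cycle. Thus a hub $v$ has at most $sk_v/K$ neighbors in $W$.

By Cauchy–Schwarz, these links contribute at most $2\sqrt{s/K}\,\|f\|_k^2$ to Eq. (4). The absolute value of Eq. (4) is therefore at most $\eta\|f\|_k^2$.

*Lower bounds.* For $\sigma=\pm1$, let $Q_\sigma(f)=\|f\|_k^2-\sigma\langle f,Af\rangle$. When $\sigma=1$, impose $\langle k,f\rangle=0$. Since $h-f$ is supported on $W$, this gives $\langle k,h\rangle^2=o(M)\|f\|_k^2$. Equation (4) and Proposition 5 now yield

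$$
Q_\sigma(f)\ge Q_\sigma(g)+(1-\theta_d)\|h\|_k^2-3\eta\|f\|_k^2.\tag{6}
$$

Trees are bipartite, so $Q_\sigma(g)\ge\mu_W\|g\|_k^2$ for both signs. Hence

$$
\min\{\mu_2,\,2-\mu_N\}\ge\min\{\mu_W,\,1-\theta_d\}-3\eta,\tag{7}
$$

where $\mu_2$ is read as zero for a disconnected network.

The quantity $\mu_W$ is bounded below independently of $R$ and $K$. Indeed, a subtree $U$ of a component has $\partial U=2+\sum_{v\in U}(k_v-2)\ge1$ free stubs, and so

$$
\sum_{v\in U}k_v\le3\,\partial U+4s_0\le(4s_0+3)\,\partial U .
$$

Cheeger's inequality for Dirichlet eigenvalues [9] gives $\mu_W\ge\frac12(4s_0+3)^{-2}$. Taking $\eta$ small in Eq. (7), we obtain $\mu_2\ge c_0$ whp, for a constant $c_0>0$ depending only on $s_0$. In particular, the network is connected whp.

We may now insert $\|f\|_k^2\le Q_1(f)/c_0$ in Eq. (6). Using $\|h\|_k^2\ge d\|h\|^2$ and the min–max principle, we get

$$
(1+3\eta/c_0)\,\lambda_2\ge\min\{\lambda_W,\ d(1-\theta_d)\}.\tag{8}
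$$

### C. Proofs of Theorem 1 and Corollary 2

Let $\mathcal S_j$ be increasing finite sets that exhaust the seeds. Let $\lambda^{(j)}$ be the minimum of $\lambda_*$ and the eigenvalues $\lambda$ of the $j$-neighborhoods of copies of seeds in $\mathcal S_j$. Define $\mu^{(j)}$ likewise. By Lemma 4, $(\lambda^{(j)},\mu^{(j)})$ converges in distribution to a pair $(X_j,Y_j)$, and these pairs decrease to $(X,Y)$ as $j\to\infty$.

For the upper bounds, extend the ground state of an induced copy by zero, alternating its signs in the case of $2-\mu_N$. Its normalized overlap with the trivial eigenvector tends to zero. Apply this to the seed neighborhoods and to nearly optimal abundant patterns, and recall that $\mu_2\le N/(N-1)\le\mu_N$. Whp,

$$
\lambda_2\le\lambda^{(j)}+\eta,\qquad\max\{\mu_2,\,2-\mu_N\}\le\mu^{(j)}+\eta .
$$

For the lower bounds, each component of $W$ is whp abundant or critical. A critical component contains a seed. If $j$ is large enough in terms of $d,K,R$, that seed belongs to $\mathcal S_j$ and the component lies in its $j$-neighborhood. Hence $\lambda_W\ge\lambda^{(j)}$ and $\mu_W\ge\mu^{(j)}$.

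The terms involving $\theta_d$ in Eqs. (7) and (8) are covered by Eq. (5) when $\kappa$ is finite. Otherwise they tend to $1$ and $\infty$ as $d\to\infty$. Thus $(\lambda_2,\mu_2,2-\mu_N)$ is approximated in probability by $(\lambda^{(j)},\mu^{(j)},\mu^{(j)})$, as first $N$ and then $j$ tend to infinity. This proves Theorem 1. ∎

Under the assumption of Corollary 2 there are no one-node seeds. Fix $x<x'<\lambda_*$. By Eq. (8), there is a $j$ such that, outside an event of probability $o(1)$, $\lambda_2\ge x'$ whenever no seed of $\mathcal S_j$ occurs. Therefore

$$
e^{-\Phi(x)}\ge\mathbb P(X\ge x')\ge\exp\Big[-\sum_{T\in\mathcal S_j}w(T)\Big]>0 .
$$

So $\Phi(x)$ is finite, and Eq. (2) follows from the Poisson construction.

If a critical pattern has $\lambda(T)<\lambda_*$, it occurs in the completion of its seed with positive probability. Then $\mathbb P(X<\lambda_*)>0$, while $\mathbb P(X>x)>0$ for all $x<\lambda_*$, so $X$ is not deterministic. Conversely, Eq. (1) shows that every finite subtree of a completion is critical or abundant. If no critical pattern lies below $\lambda_*$, it follows that $X=\lambda_*$. The argument for $Y$ is identical. ∎

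## V. Role of the remaining network

It remains to prove Proposition 5, an estimate of Friedman's type. We first obtain it with probability $e^{-o(M)}$ from the interlacing theorem of Marcus, Spielman, and Srivastava [10]. Cohen and Maor [11] used interlacing to prove the existence of good expanders with given degrees, whereas we need a bound on their probability. We then amplify that probability by concentration, a device going back to Frieze [12].

Cut the stubs of each node of degree at least $d$ into *blocks* of size between $d$ and $2d-1$. Keep every other node as one small block. Copying $f$ to the blocks preserves $\langle f,Af\rangle$, $\|f\|_k$, and $\langle k,f\rangle$. It therefore suffices to treat the multigraph $G_\omega$ on the blocks.

Let $G'_\omega$ be obtained by pooling the small blocks with one other block and cutting the pool again, so that all sizes lie between $d$ and $2d-1$. This affects $o(M)$ stubs. Write $A'$ for its adjacency matrix, with loops counted twice.

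Fix $\sigma=\pm1$ and $1<u<\sqrt{d-1}$. Put $\theta(u)=(d-1+u^2)/(ud)<1$, which tends to $\theta_d$ as $u\to\sqrt{d-1}$. Call a pairing *good* if every function $f$ on $G'_\omega$ satisfies

$$
\sigma\langle f,A'f\rangle\le\theta(u)\|f\|_k^2+\mathbf 1_{\sigma=1}\langle k,f\rangle^2/M .
$$

### A. Probability of a good pairing

**Lemma 6.** *A pairing chosen uniformly from all pairings is good with probability at least $e^{-o(M)}$.*

*Proof.* Let $\Pi$ be the $M\times M$ permutation matrix of the pairing. Let $S$ have entry $1/(k-1)$ between distinct stubs of a block of size $k$, and zero elsewhere. Then $\Pi S$ is the transition matrix of the nonbacktracking walk. Put $m=M/2$, $n=M-1$, and $\rho=\operatorname{tr}S^2/M\le1/(d-1)$.

*Step 1: the mean determinant.* We use a limit of characteristic polynomials, in the spirit of Ref. [13]. Let $\Pi_0,S_0$ be the restrictions to the complement of the constant vector, and write

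$$
\det(I+t\Pi_0)=(1-t)(1-t^2)^{m-1}=\sum_ia_it^i,\qquad\det(I-tS_0)=\sum_ib_it^i .
$$

The exterior powers of the standard representation of the symmetric group are irreducible [14], and the law of $\Pi$ is invariant under conjugation. Schur's lemma thus gives $\mathbb E\,\wedge^i\Pi_0=a_i\binom ni^{-1}I$. Hence

$$
r_M(z):=\mathbb E\det(I-z\Pi_0S_0)=\sum_ia_ib_i\binom ni^{-1}z^i .
$$

We have $a_i^2=\binom{m-1}{\lfloor i/2\rfloor}^2\le\binom ni$. Since $\operatorname{tr}S=0$, the arithmetic–geometric mean inequality gives $|\det(I-tS_0)|^2\le e(1+\rho|t|^2)^n$. Cauchy's estimate at $\rho|t|^2=i/(n-i)$, taken as a limit when $i=n$, yields

$$
b_i^2\le\frac{e\,\rho^i\binom ni}{\mathbb P(\mathrm{Bin}(n,i/n)=i)}\le e(4i+2)\rho^i\binom ni .
$$

The last inequality holds because $i$ is the mode and $\mathbb P(\mathrm{Bin}(n,i/n)\le2i)\ge1/2$. The $i$th coefficient of $r_M$ is therefore at most $\sqrt{e(4i+2)}\,(d-1)^{-i/2}$ in absolute value.

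Expanding logarithms in traces shows that, locally uniformly,

$$
\det(I+t\Pi_0/\sqrt M)=e^{-t^2/2}+o(1),\qquad\det(I-tS_0/\sqrt M)=e^{-\rho t^2/2}+o(1).
$$

Thus the coefficient of $z^{2l}$ in $r_M$ is $\binom{2l}{l}(\rho/4)^l+o(1)$, and each odd coefficient is $o(1)$. By dominated convergence,

$$
r_M(z)=(1-\rho z^2)^{-1/2}+o(1)\ge\tfrac12\qquad\text{uniformly for }-u\le z\le u.\tag{9}
$$

*Step 2: the determinant is rarely large.* Put $H=\sigma\Pi-uS$, so that $|\det H|=|\det(I-\sigma u\Pi S)|\le(1+u)^M$. Fix $j$, and let $Z$ count the stubs whose block has a cycle in its ball of radius $2j$.

For any other stub, the diagonal entry of $(\Pi S)^i$ vanishes for $1\le i<2j$, and all entries in its row of $(\Pi S)^j$ are at most $(d-1)^{-j}$. Hence $|\operatorname{tr}(\Pi S)^i|\le Z$. By Schur's inequality, the eigenvalues $\zeta$ of $\Pi S$ satisfy

$$
\sum_\zeta|\zeta|^{2j}\le\|(\Pi S)^j\|_F^2\le M(d-1)^{-j}+Z .
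$$

Choose $\tau<1$ with $u/\tau<\sqrt{d-1}$. Treating $|w|\le\tau$ and $|w|>\tau$ separately gives, for all complex $w$,

$$
\log|1-w|\le-\operatorname{Re}\sum_{1\le i<2j}\frac{w^i}{i}+C_j|w|^{2j},\qquad C_j=2j\tau^{-2j}+\frac1{1-\tau}.
$$

Summing over $w=\sigma u\zeta$, we obtain

$$
\log|\det H|\le C_ju^{2j}(d-1)^{-j}M+O_j(Z).
$$

The coefficient of $M$ tends to zero as $j\to\infty$.

Since the block sizes are bounded, $Z\ge\beta M$ forces at least $l=\lceil\beta'M\rceil$ disjoint cycles of length at most $4j+1$, for some small $\beta'>0$. The mean number of such families is at most $C^l/l!$, with $C$ depending only on $d$ and $j$. Consequently, for every $\epsilon>0$ there is $c>0$ such that, for large $M$,

$$
\mathbb P(|\det H|>e^{\epsilon M})\le e^{-cM\log M}.\tag{10}
$$

*Step 3: interlacing.* A random swap is a fixed transposition with some probability in $[0,1]$, and the identity otherwise. We use Theorem 3.3 and Lemma 3.5 of Ref. [10]. They state that $\mathbb E\det(tI-H_0-UH_1U^{\mathsf T})$ is real-rooted whenever $H_0,H_1$ are symmetric and $U$ is a product of independent random swaps, and that a uniform permutation is such a product.

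The polynomial $\chi_v(t)=\mathbb E\det(tI-\sigma\Pi+vS)$ is therefore real-rooted. It equals $t-\sigma+v$ times a monic polynomial whose value at zero is $\pm r_M(\sigma v)$. By Eq. (9), no root of this second factor crosses zero as $v$ increases from $0$ to $u$. Counting the eigenvalues of $\sigma\Pi_0$ and including the root $\sigma-u<0$, we find that $\chi_u$ has exactly

$$
\nu=m+\mathbf 1_{\sigma=1}
$$

negative roots. Moreover, $|\chi_u(0)|\ge(u-1)/2$.

Now reveal the swaps one at a time. Each conditional expectation $\chi$ is a convex combination of its two successors. Suppose that a successor has the same nonzero sign at zero as $\chi$. The segment joining them consists of monic real-rooted polynomials that do not vanish at zero, so both have the same number of negative roots. Discarding the other successors can only increase the mean of $\chi(0)$ multiplied by that sign. By induction,

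$$
\frac{u-1}{2}\le\mathbb E\big[\,|\det H|\ \mathbf 1\{H\text{ has exactly }\nu\text{ negative eigenvalues}\}\big].
$$

By Eq. (10), the event in braces has probability at least $e^{-o(M)}$.

*Step 4: this event implies goodness.* Let $V$ have as its columns the normalized indicators of the blocks, and put $\alpha=u/(d-1)<1$. Block by block, $S\ge VV^{\mathsf T}-(I-VV^{\mathsf T})/(d-1)$. Thus

$$
H\le H':=\sigma\Pi+\alpha I-(u+\alpha)VV^{\mathsf T},
$$

and $H'$ has at most $\nu$ negative eigenvalues. Compare the two Schur complements of

$$
\begin{pmatrix}\sigma\Pi+\alpha I&V\\V^{\mathsf T}&(u+\alpha)^{-1}I\end{pmatrix}.
$$

The upper left block has $m$ negative eigenvalues and inverse $(\sigma\Pi-\alpha I)/(1-\alpha^2)$. The number of negative eigenvalues of $H'$ is therefore $m$ plus the number of eigenvalues of $\sigma V^{\mathsf T}\Pi V$ that exceed

$$
\alpha+\frac{1-\alpha^2}{u+\alpha}=\theta(u).
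$$

The matrix $V^{\mathsf T}\Pi V$ is the normalized adjacency matrix of $G'_\omega$. For $\sigma=-1$, no eigenvalue exceeds $\theta(u)$. For $\sigma=1$, only the trivial eigenvalue does. ∎

### B. From good pairings to typical pairings

*Distance to a good pairing.* Let $\Gamma(\omega)$ be the least number of pairs that must be changed to make $\omega$ good. A switching changes $\Gamma$ by at most two. The concentration inequality for uniform pairings (Theorem 2.19 of Ref. [15]) then gives

$$
\mathbb P(|\Gamma-\mathbb E\Gamma|\ge t)\le2e^{-t^2/(4M)} .
$$

Lemma 6 forces $\mathbb E\Gamma=o(M)$. Hence $\mathbb P(\Gamma\ge\beta M)\le e^{-\beta^2M/8}$ for fixed $\beta\in(0,1)$ and large $M$.

To transfer this bound to $\Omega$, reveal $\lfloor(1-\beta)M/2\rfloor$ pairs, always pairing the first unused stub. By Lemma 3(a), each outcome is at most $e^{o(M)}$ times as likely in $\Omega$ as among all pairings. If $\Gamma(\omega)\ge2\beta M$, every completion of that outcome has $\Gamma\ge\beta M$. It follows that $\Gamma=o(M)$ in probability in $\Omega$ as well.

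*Small sets.* By Lemma 3(a), for $i/M$ small, the probability that some $i$ blocks of $G_\omega$ span $l=\lfloor(1+\eta)i\rfloor+1$ links is at most

$$
\binom Mi\frac{(2di)^{2l}}{l!}\Big(\frac2M\Big)^l\le\big[C(i/M)^\eta\big]^i .
$$

For a small constant $\xi>0$, the sum over $i\le\xi M$ tends to zero. Whp, therefore, every set $U$ of at most $\xi M$ blocks spans at most $(1+\eta)|U|$ links.

By Hall's theorem, the links within such a set admit a fractional orientation with all out-degrees at most $1+\eta$. As in Ref. [16], apply $2|g_ag_b|\le t g_a^2+g_b^2/t$ to each link oriented from $a$ to $b$, with $t=\sqrt{d-1}$. For $g$ supported on blocks of $U$ of size at least $d$, this gives

$$
|\langle g,Ag\rangle|\le\sum_v\Big[\frac{k_v}{t}+(1+\eta)\Big(t-\frac1t\Big)\Big]g_v^2\le(\theta_d+\eta)\|g\|_k^2.\tag{11}
$$

*Conclusion.* Choose a good pairing nearest to $\omega$. Mark the blocks of $G_\omega$ that were pooled or that touch a changed pair. Their number is $o(M)$ in probability. Let $\varphi_v$ be $\pi/(2R)$ times the distance to the marked blocks, capped at $\pi/2$, and apply Eq. (4) to $f$.

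For fixed $R$, the function $g$ is supported on $o(M)$ blocks, all of size at least $d$, so Eq. (11) applies. The function $h$ vanishes on the marked blocks. Its quadratic form is therefore unchanged if we pass to $G'$ with the good pairing. Also, $|\langle k,h-f\rangle|=o(\sqrt M)\|f\|_k$. Whp, uniformly in $f$,

$$
\sigma\langle f,Af\rangle\le\big[\max\{\theta_d+\eta,\theta(u)\}+2R^{-2}+o(1)\big]\|f\|_k^2+\mathbf 1_{\sigma=1}\langle k,f\rangle^2/M .
$$

Taking $\eta$ small, $R$ large, and $u$ close to $\sqrt{d-1}$, for both signs $\sigma$, proves Proposition 5. ∎

## VI. Final remarks

Under (H1) and (H2), the suggestion of Ref. [1] that small subgraphs generate the peaks holds exactly in the limit. The subgraphs are trees, their weights follow from Eq. (1), and extended modes produce no additional peaks. The deciding quantity is the expected number of these trees, and no particular degree acts as a threshold. Passing to the 3-core can remove a set of critical patterns, but it does not guarantee concentration.

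The theorem has limits. It gives no rate of convergence, so it does not bound the error for a particular finite network. It does not cover networks that violate (H2), such as those with a positive fraction of stubs on nodes of degree one or two, where Ref. [3] predicts a vanishing gap. It also does not treat the largest eigenvalues of $L$ and $A$, or the distance between a real network and its ensemble. Extending the limit law to ensembles that preserve communities would be a natural step toward that last question.
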